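\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\up}{{\uparrow}}

\title{Moebius Inversion on Convex Families:\\
A Short Proof of the Bounded-Degree Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bj\"orklund, Husfeldt, Kaski, and Koivisto (2008) counted the covers,
packings, and partitions by sets from a family $\F$ in time proportional,
up to polynomial factors, to the size of the upper closure of $\F$. They
deduced bounds of $O^*\bigl((2^{\Delta+1}-2)^{n/(\Delta+1)}\bigr)$ for
Domatic Number and
$O^*\bigl((2^{\Delta+1}-\Delta-1)^{n/(\Delta+1)}\bigr)$ for Chromatic
Number in $n$-vertex graphs of maximum degree $\Delta$.

We give a short, self-contained proof of all three results. The original
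relies on enumeration algorithms for minimal dominating sets and maximal
bipartite subgraphs, and on Shearer's lemma. We instead describe the domain
of the computation by one rule per vertex and list it by plain branching.
One application of the inequality of arithmetic and geometric means bounds
both the size of the domain and the time to list it.
\end{abstract}

\section{Introduction}

The zeta transform of a function $f$ on the subsets of an $n$-element set
is the function
\[
  X\mapsto \sum_{Y\subseteq X} f(Y)\,.
\]
Yates's algorithm \cite{Yates} computes it, or inverts it, in $n$ passes
over a table with $2^n$ entries. The transform reduces the counting of
unions to the taking of powers. This leads to $O^*(2^n)$-time algorithms
for many partition problems, among them Chromatic Number and Domatic Number
\cite{BHKK07,BHK09}. (Throughout, $O^*$ hides a polynomial in $n$.)

Bj\"orklund, Husfeldt, Kaski, and Koivisto \cite{BHKK08} showed that part
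of the table can be skipped, and so improved on $2^n$ for both problems in
graphs of bounded degree. They grow the useful part of the table from a
list of extremal vertex sets. The list comes from separate enumeration
algorithms, and the size of what grows from it is estimated by an
entropy-based theorem. The purpose of this note is to reach the same bounds
with no such list and no outside theorem.

\subsection{Results}

A vertex set is \emph{dominating} if it meets the closed neighbourhood of
every vertex. The \emph{domatic number} of a graph is the largest number of
parts in a partition of its vertices into dominating sets. The
\emph{chromatic number} is the least number of independent sets that cover
the vertices. For $n$ vertices and maximum degree $\Delta\geq 1$, we compute
these numbers in time
\[
  O^*\bigl((2^{\Delta+1}-2)^{n/(\Delta+1)}\bigr)
  \qquad\text{and}\qquad
  O^*\bigl((2^{\Delta+1}-\Delta-1)^{n/(\Delta+1)}\bigr)\,,
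\]
respectively (Theorems~\ref{thm:dom} and~\ref{thm:chr}). These are the
bounds of \cite{BHKK08}.\footnote{The last theorem of \cite{BHKK08} is
printed with $O$ in place of $O^*$. The abstract and introduction of that
paper state, and its proof gives, the $O^*$ bound.} The algorithms are
deterministic, and the hidden polynomials do not depend on $\Delta$.

Later work extended the savings to wider classes of graphs. Golovnev,
Kulikov, and Mihajlin \cite{GKM} treated colouring at bounded average
degree, and Zamir \cite{Zamir21} treated graphs with linearly many vertices
of bounded degree. Both papers contain derivations for bounded maximum
degree, but these use only about $n/\Delta^2$ disjoint neighbourhoods and
give weaker bounds than those above. Pratt \cite{Pratt} and Zamir
\cite{Zamir26} have given $O((2-\epsilon_k)^n)$-time algorithms for
$k$-colouring arbitrary graphs, for every fixed $k$. A recent preprint
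\cite{ETH} announces a subexponential algorithm for 3-SAT, which would make
both of our problems subexponential for each fixed $\Delta$. We use none of
these results.

Both graph algorithms rest on a statement about an arbitrary family $\F$ of
subsets of an $n$-element set $U$. The covers, packings, and partitions by
$k$ members of $\F$ can be counted in time $|\W|(n+k)^{O(1)}$ from a list
of any \emph{convex} family $\W\supseteq\F$ (Theorem~\ref{thm:count}).
Taking for $\W$ the upper closure
\[
  \up\F=\{\,X\subseteq U: S\subseteq X\text{ for some }S\in\F\,\}
\]
gives the general theorem of \cite{BHKK08}.

\subsection{Techniques}

In \cite{BHKK08} the family $\F$ is listed first and determines the domain
of the table. Listing it takes the algorithm of Fomin \emph{et al.}
\cite{FGPS} for minimal dominating sets, or that of Byskov and Eppstein
\cite{Byskov} for maximal induced bipartite subgraphs. The domain is then
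bounded by the theorem of Chung \emph{et al.} \cite{CGFS}, known as
Shearer's lemma. Irregular graphs require padded neighbourhoods and
Jensen's inequality, and colouring splits into cases by the parity of the
number of colours.

We reverse the order. The domain $\W$ is fixed first, by a rule on each
closed neighbourhood, and $\F$ is read off from $\W$ by a polynomial-time
test. For colouring, we set aside a single bipartite subgraph instead of
covering the graph with many. The remaining vertices form a set in a small
downward closed family, where ordinary independent sets suffice. The whole
proof then consists of two lemmas. One runs Yates's algorithm on a convex
family, and the other lists the sets that obey local rules.

The simplification lies in this arrangement, and its parts have precedents.
Trimming from below and from above, and the two local obstructions behind
our rules, are from \cite{BHKK08}. Setting aside a maximal colour class
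goes back to Lawler \cite{Lawler}, and recording sizes in order to detect
disjointness is from \cite{BHKK07,BHK09}. The size bound in
Lemma~\ref{lem:list} is a case of Finner's inequality \cite{Finner}, a
relative of Shearer's lemma. Grohe and Marx \cite{GM} showed that fixing
one variable at a time lists the solutions of a constraint system within
such a bound. The weight in our analysis is of the kind used for database
joins by Ngo, R\'e, and Rudra \cite{NRR} and by Capelli, Irwin, and Salvati
\cite{CIS}. For binary choices this argument takes a few lines, and we give
it in full.

\subsubsection*{Notation}

We take $U=\{1,\ldots,n\}$ with $n\geq1$, and write $X-j$ for
$X\setminus\{j\}$. A family $\W$ of subsets of $U$ is \emph{convex} if
$Y\subseteq Z\subseteq X$ and $X,Y\in\W$ imply $Z\in\W$. Upward closed
families, downward closed families, and their intersections are convex.
Tables indexed by sets are stored in tries, so an access takes $O(n)$
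steps.

For a graph $G=(V,E)$ we take $V=U$. We write $N[v]$ for the set consisting
of $v$ and its neighbours, and $G[X]$ for the subgraph induced by $X$.

\section{Moebius Inversion on Convex Families}

Let $\F$ be a family of subsets of $U$ and let $k\geq1$. Among the
$k$-tuples of members of $\F$ that are all contained in a set $X$,
\begin{enumerate}
\item the \emph{cover number} $c_k(X)$ counts those with union $X$,
\item the \emph{packing number} $p_k(X)$ counts those that are pairwise
  disjoint,
\item the \emph{partition number} $d_k(X)$ counts those with both
  properties.
\end{enumerate}

\subsection{Yates's algorithm}

Let $\W$ be convex. For a function $f$ from $\W$ to a commutative ring,
define $f\zeta$ on $\W$ by
\[
  (f\zeta)(X)=\sum_{Y\in\W,\ Y\subseteq X}f(Y)\,.
\]

\medskip\noindent{\small\textbf{Algorithm Y.} (\emph{Yates's algorithm on
a convex family.}) Computes $f\zeta$ given $\W$ and $f$.
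\begin{itemize}
\item[\textbf{Y1:}] Set $g(X)=f(X)$ for all $X\in\W$.
\item[\textbf{Y2:}] For $j=1,\ldots,n$, make the following pass: for every
  $X\in\W$ with $j\in X$ and $X-j\in\W$, add $g(X-j)$ to $g(X)$.
\item[\textbf{Y3:}] Output $g$.
\end{itemize}}

\begin{lem}\label{lem:yates}
Each of $f$ and $f\zeta$ can be computed from the other with at most
$n|\W|$ additions or subtractions.
\end{lem}

\begin{proof}
We claim that after pass $j$, the entry $g(X)$ is the sum of $f(Y)$ over
all $Y\in\W$ with $Y\subseteq X$ and $X\setminus Y\subseteq\{1,\ldots,j\}$.
This holds for $j=0$. The terms that pass $j$ has to supply are those with
$j\in X\setminus Y$. If $j\in X$ and $X-j\in\W$, their sum is $g(X-j)$ by
induction. Otherwise there are no such terms, since
$Y\subseteq X-j\subseteq X$ would put $X-j$ in $\W$. Hence the output is
$f\zeta$.

Pass $j$ changes only entries whose sets contain $j$, and adds to them only
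entries whose sets do not. The same pass with subtraction therefore undoes
it. Undoing passes $n,\ldots,1$ recovers $f$ from $f\zeta$.
\end{proof}

\subsection{Covers, partitions, and packings}

\begin{thm}\label{thm:count}
Given a convex family $\W$ and a subfamily $\F\subseteq\W$ as lists, we can
compute $c_k(X)$, $d_k(X)$, and $p_k(X)$ for all $X\in\W$ in time
$|\W|(n+k)^{O(1)}$. In particular, given only $\F$, we can compute them for
all $X\in\up\F$ in time $|\up\F|(n+k)^{O(1)}$; they vanish elsewhere.
\end{thm}

\begin{proof}
We work in $\mathbb Z[z]$. For $Y\in\W$, let $f(Y)=z^{|Y|}$ if $Y\in\F$ and
$f(Y)=0$ otherwise, and let
\[
  h(Y)=\sum_{\substack{S_1,\ldots,S_k\in\F\\ S_1\cup\cdots\cup S_k=Y}}
       z^{|S_1|+\cdots+|S_k|}\,.
\]
If $S_1,\ldots,S_k\in\F$ are contained in $X\in\W$, their union lies
between $S_1$ and $X$, and so belongs to $\W$. Grouping these tuples by
their union gives
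\[
  (h\zeta)(X)=\bigl((f\zeta)(X)\bigr)^k
  \qquad\text{and}\qquad
  p_k(X)=(d_k\zeta)(X)\,.
\]
By Lemma~\ref{lem:yates} we can compute $f\zeta$, raise each entry to the
$k$th power, and recover $h$. Now $c_k(X)$ is the value of $h(X)$ at $z=1$.
Sets with union $X$ are pairwise disjoint exactly when their sizes add up
to $|X|$, so $d_k(X)$ is the coefficient of $z^{|X|}$ in $h(X)$. One more
run of Algorithm~Y gives $p_k$. All polynomials that occur have degree at
most $kn$ and coefficients of $O(kn)$ bits.

For the last statement, $\up\F$ is convex, and it is listed by a search
that starts from $\F$ and adds one element at a time.
\end{proof}

\section{Applications}

\subsection{Listing the sets that obey local rules}

Let $G$ have maximum degree $\Delta$. Suppose that each vertex $v$ has a
\emph{rule}, meaning a property of sets $X\subseteq V$ that depends only on
$X\cap N[v]$. Let $\W$ be the family of sets that obey all $n$ rules.

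We list $\W$ by deciding the vertices in order. A \emph{node} is a pair
$(j,Y)$ with $0\leq j\leq n$ and $Y\subseteq\{1,\ldots,j\}$. Its
\emph{completions} are the $2^{n-j}$ sets $X\subseteq V$ with
$X\cap\{1,\ldots,j\}=Y$. The node is \emph{live} if each rule, taken by
itself, is obeyed by some completion.

\medskip\noindent{\small\textbf{Algorithm L.} (\emph{Listing.}) Lists $\W$
given a test for liveness.
\begin{itemize}
\item[\textbf{L1:}] Start a list with the root $(0,\emptyset)$, if it is
  live.
\item[\textbf{L2:}] For $j=1,\ldots,n$, replace each node $(j-1,Y)$ in the
  list by those of its two children $(j,Y\cup\{j\})$ and $(j,Y)$ that are
  live.
\item[\textbf{L3:}] Output $Y$ for each node $(n,Y)$ in the list.
\end{itemize}}

The output is $\W$, because the parent of a live node is live, and $(n,Y)$
is live exactly when $Y\in\W$.

\begin{lem}\label{lem:list}
Let $t$ be an integer with $0\leq t<2^{\Delta+1}$. Suppose that each rule
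is violated by at least a fraction $t/2^{\Delta+1}$ of the subsets of $V$.
Then the list in Algorithm~L holds at most
$(2^{\Delta+1}-t)^{n/(\Delta+1)}$ nodes after each round. In particular,
this number bounds $|\W|$, and it bounds the running time up to a
polynomial factor if liveness can be tested in polynomial time.
\end{lem}

\begin{proof}
Put $m=\Delta+1$. At a node $(j,Y)$, let $\pi_v$ be the fraction of
completions that obey the rule of $v$, and give the node the weight
\[
  w=2^{n-j}\prod_{v\in V}\pi_v^{1/m}\,.
\]
The root has weight at most $2^n(1-t/2^m)^{n/m}=(2^m-t)^{n/m}$. It suffices
to show that live nodes have weight at least $1$, and that branching does
not increase the total weight.

Let $(j,Y)$ be live, and let $r_v$ be the number of vertices of $N[v]$ that
exceed $j$. Then $\pi_v$ is a positive integer multiple of $2^{-r_v}$. Each
vertex lies in at most $m$ closed neighbourhoods, so
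$\sum_v r_v\leq m(n-j)$. Hence $w\geq1$.

Now branch at a live node $(j-1,Y)$. Among its completions that obey the
rule of $v$, let $q_v$ be the fraction that contain $j$. Passing to the two
children multiplies $\pi_v$ by $2q_v$ and by $2(1-q_v)$, respectively, and
halves the number of completions. Choose any set $T\supseteq N[j]$ of
exactly $m$ vertices. For $v\notin T$ the rule of $v$ ignores $j$, so
$q_v=1/2$. The total weight of the children, divided by the weight of their
parent, is therefore
\[
  \prod_{v\in T}q_v^{1/m}+\prod_{v\in T}(1-q_v)^{1/m}
  \ \leq\ \frac1m\sum_{v\in T}q_v+\frac1m\sum_{v\in T}(1-q_v)\ =\ 1\,,
\]
since a geometric mean is at most the arithmetic mean.
\end{proof}

\subsection{Domatic Number}

\begin{thm}\label{thm:dom}
The domatic number of an $n$-vertex graph with maximum degree
$\Delta\geq1$ can be computed in time
$O^*\bigl((2^{\Delta+1}-2)^{n/(\Delta+1)}\bigr)$.
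\end{thm}

\begin{proof}
Give $v$ the rule
\begin{center}
\emph{$N[v]$ has a vertex inside $X$ and a vertex outside $X$.}
\end{center}
It is violated by a fraction $2/2^{\deg v+1}\geq 2/2^{\Delta+1}$ of all
sets. Some completion of a node obeys it exactly when $N[v]$ has at least
as many undecided vertices as there are sides (inside, outside) not yet
represented in $N[v]$. So Lemma~\ref{lem:list} with $t=2$ lists $\W$ within
the stated bound.

The members of $\W$ are the sets $X$ such that both $X$ and $V\setminus X$
dominate, so $\W$ is convex. Apply Theorem~\ref{thm:count} with $\F=\W$.
For $2\leq k\leq n$, we claim that $V$ has a partition into $k$ dominating
sets if and only if $d_{k-1}(X)>0$ for some $X\in\W$. Given such an $X$,
add $V\setminus X$ to its partition as the $k$th part. Conversely, given a
partition $D_1,\ldots,D_k$, the complement of each part contains another
part. Hence every $D_i$ lies in $\W$, as does $X=V\setminus D_k$, and
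$d_{k-1}(X)>0$.

The domatic number is the largest $k$ that passes this test, or $1$ if none
does.
\end{proof}

\subsection{Chromatic Number}

\begin{thm}\label{thm:chr}
The chromatic number of an $n$-vertex graph with maximum degree $\Delta$
can be computed in time
$O^*\bigl((2^{\Delta+1}-\Delta-1)^{n/(\Delta+1)}\bigr)$.
\end{thm}

\begin{proof}
Give $v$ the rule
\begin{center}
\emph{if $v\in X$, then at least two neighbours of $v$ are outside $X$.}
\end{center}
It is violated by a fraction $(\deg v+1)/2^{\deg v+1}$ of all sets. This is
at least $(\Delta+1)/2^{\Delta+1}$, because $i/2^i$ is nonincreasing on the
positive integers. Subsets of a set that obeys the rule also obey it. Thus
$\W$ is downward closed, and a node $(j,Y)$ is live exactly when $Y$ obeys
all the rules. So Lemma~\ref{lem:list} with $t=\Delta+1$ lists $\W$ within
the stated bound.

Colourability with one or two colours is decidable in polynomial time, so
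let $3\leq k\leq n$. Call $X\subseteq V$ \emph{good} if $G[X]$ is
$(k-2)$-colourable and $G[V\setminus X]$ is bipartite. Then $G$ is
$k$-colourable if and only if a good set exists. Moreover, an
inclusion-minimal good set $X$ lies in $\W$. Indeed, if some $v\in X$ had
at most one neighbour outside $X$, then adding $v$ to $G[V\setminus X]$
would keep that graph bipartite, and $X-v$ would be good.

It remains to test the members of $\W$ for goodness. Apply
Theorem~\ref{thm:count} with $\F$ the family of independent sets in $\W$.
Since $\W$ contains all subsets of its members, $X\in\W$ is good if and
only if $c_{k-2}(X)>0$ and $G[V\setminus X]$ is bipartite. The chromatic
number is the least $k$ for which $G$ is found to be $k$-colourable.
\end{proof}

\section{Concluding Remarks}

The two combinatorial bounds of \cite{BHKK08} also follow from
Lemma~\ref{lem:list}. The rule $X\cap N[v]\neq\emptyset$, with $t=1$, shows
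that there are at most $(2^{\Delta+1}-1)^{n/(\Delta+1)}$ dominating sets.
The complement of any superset of a maximal induced bipartite set obeys the
colouring rules, so there are at most
$(2^{\Delta+1}-\Delta-1)^{n/(\Delta+1)}$ such supersets.

Zamir \cite{Zamir21} notes that the colouring algorithm of \cite{BHKK08}
does not readily produce a colouring, since the usual self-reduction raises
degrees. With a downward closed table this is immediate. If $X\in\W$ has
$c_i(X)>0$ and $i\geq2$, scan $\W$ for a set $Y\subseteq X$ with
$c_{i-1}(Y)>0$ and $X\setminus Y$ independent. Make $X\setminus Y$ a colour
class and continue with $Y$. An optimal colouring is found after at most
$n$ scans, within the same time bound.

\end{document}
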